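\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ca}{{\rm ca}}

\begin{document}

\title[Axiomatizable spaces of Bernoulli utility functions]
{Axiomatizable spaces of Bernoulli utility functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 91B16, 46N10; Secondary 03E15, 46B10, 91B06}
\keywords{Bernoulli utility, incomplete preferences, expected multi-utility,
differentiable utility, Lipschitz preorders, risk aversion, coanalytic sets}

\begin{abstract}
We determine which regularity properties of Bernoulli utility functions can be
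characterized by behavioral axioms when preferences need not be complete. An
axiom is any statement built from comparisons of lotteries by countable
connectives and universal quantifiers. For a Banach space $F$ of continuous
functions on a compact metric space, we prove that expected multi-utility with
utilities in $F$ is axiomatizable in exactly two cases. Either $F$ is uniformly
closed, and the axioms of Dubra, Maccheroni, and Ok apply, or $F$ contains the
pointwise closure of its unit ball, and the Lipschitz axiom of Ok and Weaver
applies. In particular, no axiom characterizes $C^1$ utilities. For risk averse
preferences over compactly supported lotteries, however, a simple axiom of local
risk neutrality does characterize them. More generally, under risk aversion of
degrees $1,\ldots,n$, the $C^k$ utilities are axiomatizable if and only if $k<n$.
As an application, we show that continuous utilities over all lotteries on a
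Polish space are axiomatizable if and only if the space is compact or discrete.
\end{abstract}

\maketitle

\section{Introduction}

The benchmark result on choice under risk without the completeness axiom is the
{\it expected multi-utility theorem} of Dubra, Maccheroni, and Ok \cite{dmo}.
Let $X$ be a compact metric space of prizes, and let $\succsim$ be a preorder on
the set $\Delta(X)$ of Borel probability measures, or lotteries, on $X$. According
to the theorem, $\succsim$ is continuous and affine (that is, it obeys the
independence axiom) precisely when there is a family $\mathcal{U}$ of continuous
functions with
\begin{equation}\label{MU}
p\succsim q\qquad\mbox{iff}\qquad
\int_X u\dd p\geq\int_X u\dd q\quad\mbox{for every }u\in\mathcal{U}.
\end{equation}
When $\succsim$ is total, one function suffices, and this is the theorem of von
Neumann and Morgenstern.

Applied work asks for more than this. Utility functions get differentiated, and
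prizes are seldom confined to a compact set; yet the theorem says nothing about
derivatives, and Evren \cite{evren} showed that it fails without compactness. Ok
and Weaver \cite{ow} addressed both points. They replaced continuity with a
Lipschitz condition on $\succsim$, and proved that on any separable metric space
this condition and affinity characterize (\ref{MU}) with Lipschitz utilities.
But they began by asking which behavioral property makes utilities
differentiable, and their condition does not rule out kinks. Nor does their
theorem say whether some stronger form of continuity yields exactly the
continuous utilities on $\R$. Both are cases of a general question. {\it For which
classes $F$ of functions is there an axiom that $\succsim$ satisfies precisely
when (\ref{MU}) holds with $\mathcal{U}\subseteq F$?}

The question has content only once we say what an axiom is, since the
representation is itself a statement about $\succsim$. In Section 3 we admit every
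statement that can be built from comparisons of lotteries and Borel side
conditions by means of countable conjunctions, countable disjunctions, and
universal quantification over lotteries, numbers, sequences, and so on. This
covers transitivity, independence, continuity, risk aversion, the Lipschitz
condition of \cite{ow}, and any countable list of such requirements. What it
excludes is an existential quantifier over an uncountable set, such as ``there is
a utility function.'' All of our negative results refer to this notion.

Our main result, proved in Section 4.3, answers the question for every Banach
space $F$ of continuous functions on a compact metric space (we assume that $F$
contains the constants and that its norm dominates the sup norm). There is an
axiom for $F$ if and only if
\begin{itemize}
\item[(i)] $F$ is closed under uniform convergence, or
\item[(ii)] $F$ contains the pointwise closure of its unit ball.
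\end{itemize}
In case (i) the axioms are essentially those of \cite{dmo}. In case (ii) they are
those of \cite{ow}, with the Wasserstein metric replaced by the metric that $F$
induces on lotteries. The sufficiency of (i) and (ii) is an adaptation of the
arguments of those papers; the new assertion is that there is no third case. Thus
H\"older utilities, and utilities with a Lipschitz derivative, are axiomatizable,
while $C^k$ utilities ($k\geq 1$) and absolutely continuous utilities are not.
The failure is severe: any axiom that is necessary for a representation in such a
space $F$ also holds for a nontrivial continuous affine preorder that is not
consistent with even one nonconstant utility in $F$. To prove this we attach a
preorder to each tree on $\N$, in such a way that the preorder is representable
when the tree has an infinite branch and has only constant utilities in $F$ when
it has none. No axiom can tell these two kinds of trees apart.

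Differentiability is not lost altogether, however. In Section 5 we consider risk
averse preferences over compactly supported lotteries on an open interval, and
impose the following condition. If, at some wealth level and for all small $h$,
the burden of a fair bet with stake $h$ offsets an $h$-chance of receiving $p$ in
place of $q$, then $q\succsim p$. We prove that this condition, together with
continuity and affinity, is necessary and sufficient for (\ref{MU}) to hold with
concave $C^1$ utilities. These may be unbounded and need not be Lipschitz. There
are versions for several commodities and for higher derivatives, and they are
sharp: under risk aversion of degrees $1,\ldots,n$, the $C^k$ utilities are
axiomatizable exactly when $k<n$. So a behavioral foundation for marginal utility
is available for risk averse agents, and one for second derivatives is available
for prudent agents, but risk aversion alone is not enough for the latter.

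For total preorders, behavioral conditions for differentiability were found by
Nielsen \cite{nielsen} and, for higher orders, by Nakamura \cite{nakamura}. Our
axiom, like theirs, goes back to Arrow's remark that a smooth agent is nearly
neutral toward small risks \cite{arrow}; see also \cite{ss}. In the total case one
has to examine a single, essentially unique, function. Without totalness one has
to find sufficiently many smooth functions in a cone that may also contain
nonsmooth ones. The multi-utility problem has been studied for general dual pairs
by Leonetti \cite{leonetti} and for mixture spaces by McCarthy, Mikkola, and
Thomas \cite{mmt}. The negative results in those papers and in \cite{evren} show
that particular continuity axioms are insufficient, whereas ours apply to all
axioms at once. Using descriptive set theory to rule out a characterization is an
idea that we borrow from the work of Kaufman and Solovay on sets of uniqueness
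(see \cite{kl}), and the role of universal axioms in economics is discussed in
\cite{ces}. The closest relatives of our construction that we know of are the
convex sets with long chains of weak* derived sets built by Silber \cite{silber}
and Ostrovskii \cite{ostrovskii}.

We close in Section 6 with an application to lotteries with noncompact support.
For a Polish space $X$, continuous utilities on $\Delta(X)$ are axiomatizable if
and only if $X$ is compact or discrete. Hence no strengthening of the continuity
axiom can repair the theorem of \cite{dmo} on the real line. And on the monetary
lotteries with finite mean, the domain used in \cite{ow}, differentiability is not
axiomatizable even under risk aversion.

\section{Preliminaries on expected utility theory}

\subsection{Affine preorders}
Throughout, $X=(X,d)$ is a Polish metric space and $\N=\{1,2,\ldots\}$. We give
$\Delta(X)$ the topology of weak convergence. A {\it domain} is a convex Borel
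subset $S$ of $\Delta(X)$ that contains all finitely supported lotteries. Besides
$\Delta(X)$ itself, we use the domain $\Delta_1(\R)$ of lotteries with finite mean
and, when $X$ is compact or an open convex subset of a Euclidean space, the domain
$\Delta_c(X)$ of lotteries with compact support.

As in \cite{ow}, we write $p\oplus_\lambda q:=(1-\lambda)p+\lambda q$, and we call
a preorder $\succsim$ on $S$ {\it affine} if $p\succsim q$ is equivalent to
$p\oplus_\lambda r\succsim q\oplus_\lambda r$ for all $p,q,r\in S$ and
$\lambda\in[0,1)$. We call $\succsim$ {\it nontrivial} if its strict part $\succ$
is nonempty. For affine $\succsim$, the set
\begin{equation*}
C:=\{\alpha(p-q):\alpha\geq 0\mbox{ and }p\succsim q\}
\end{equation*}
is a convex cone, and $p\succsim q$ iff $p-q\in C$ \cite{dmo,ow}. Indeed, if
$p-q=\alpha(p'-q')$ with $p'\succsim q'$, then for $\lambda=\alpha/(1+\alpha)$ we
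have $p\oplus_\lambda p'\succsim p\oplus_\lambda q'=q\oplus_\lambda p'$. We will
often use the fact that a signed measure of total mass zero can be written as
$\alpha(p-q)$, by normalizing its positive and negative parts.

A preorder on $\Delta(X)$ is {\it continuous} if it is closed in
$\Delta(X)\times\Delta(X)$. A preorder on $\Delta_c(X)$ is {\it continuous} if its
restriction to $\Delta(K)$ is continuous for every compact $K\subseteq X$.

\subsection{The expected multi-utility theorem}
A Borel function $u:X\to\R$ is {\it compatible} with a preorder $\succsim$ on $S$
if it is integrable against every member of $S$ and $p\succsim q$ implies
$\int u\dd p\geq\int u\dd q$. A family $\mathcal{U}$ of such functions is a
{\it multi-utility} for $\succsim$ if (\ref{MU}) holds for all $p,q\in S$. The next
result is from \cite{dmo} in the compact case; for the other case, see
\cite{evren}. We include the short proof.

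\begin{prop}\label{dmo}
Let $X$ be a compact metric space or an open convex subset of a Euclidean space.
A preorder on $\Delta_c(X)$ has a multi-utility in $C(X)$ if and only if it is
continuous and affine.
\end{prop}

\begin{proof}
Necessity is clear. With the topology of uniform convergence on compact sets,
$C(X)$ is a Fr\'echet space whose dual consists of the compactly supported signed
measures. For compact $K$ and $m\in\N$, the members of $C$ that are supported in
$K$ and have total variation at most $2m$ form the set
$\{m(p-q):p,q\in\Delta(K),\ p\succsim q\}$, which is weak* compact. By the
Krein-\v{S}mulian theorem \cite[IV.6.4]{schaefer}, $C$ is weak* closed. Each point
outside $C$ can therefore be separated from $C$ by a member of $C(X)$.
\end{proof}

\section{Preliminaries on axioms}

\subsection{Behavioral axioms}
Fix a domain $S$. The following definition describes the statements about a
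preorder on $S$ that we regard as behavioral.

\begin{defi}\label{axiomdef}
The {\it formulas} in a variable $\omega$, which ranges over a standard Borel
space $\Omega$, are generated by three rules.
\begin{itemize}
\item[(a)] If $E\subseteq\Omega$ is a Borel set and $P,Q:\Omega\to S$ are Borel
maps, then ``$\omega\in E$,'' ``$P(\omega)\succsim Q(\omega)$,'' and
``$P(\omega)\succsim Q(\omega)$ fails'' are formulas.
\item[(b)] Countable conjunctions and countable disjunctions of formulas are
formulas.
\item[(c)] If $\varphi$ is a formula in $(\omega,\omega')\in\Omega\times\Omega'$,
then ``$\varphi(\omega,\omega')$ for every $\omega'$'' is a formula in $\omega$.
\end{itemize}
An {\it axiom} is a formula for which $\Omega$ is a single point. A class of
preorders on $S$ is {\it axiomatizable} if it consists of exactly those preorders
that satisfy some one axiom.
\end{defi}

Totalness and affinity are plainly axioms. So is continuity, which says that for
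every sequence $(p_i,q_i)$ and every pair $(p,q)$, either the sequence does not
converge to the pair, or $p_i\succsim q_i$ fails for some $i$, or $p\succsim q$.
An existential quantifier over a countable set is a disjunction. Hence the
Lipschitz condition of \cite{ow}, recalled in Section 4.1, is an axiom, as its
constant may be taken to be rational. The maps $P$ and $Q$ may involve mixing,
conditioning, adding noise, or any other Borel operation. Finally, a countable
list of axioms is a single axiom.

\subsection{Trees}
A {\it tree} is a set $T$ of finite strings of natural numbers that is closed
under taking initial segments. We write $b|m$ for the first $m$ entries of a
string or sequence $b$. A {\it branch} of $T$ is a sequence $b\in\N^\N$ with
$b|m\in T$ for all $m$. A tree is {\it ill-founded} if it has a branch, and
{\it well-founded} otherwise. The trees form a compact metrizable space, in which
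the ill-founded ones are a complete analytic set, and hence not a coanalytic set
\cite[Theorem 27.1]{kechris}.

Say that a family $(\succsim_T)$ of preorders on $S$, indexed by trees, is
{\it Borel} if $\{(T,p,q):p\succsim_T q\}$ is a Borel set.

\begin{lemma}\label{coanalytic}
Let $(\succsim_T)$ be a Borel family. An axiom that holds for $\succsim_T$
whenever $T$ is ill-founded also holds for $\succsim_T$ for some well-founded $T$.
\end{lemma}

\begin{proof}
For each formula $\varphi$, the set of pairs $(T,\omega)$ such that $\succsim_T$
satisfies $\varphi(\omega)$ is coanalytic. Indeed, it is Borel for the formulas in
(a), and the coanalytic sets are closed under countable unions, countable
intersections, and universal quantification. So the set of trees $T$ for which
$\succsim_T$ satisfies a given axiom is coanalytic, and it cannot equal the set of
ill-founded trees.
\end{proof}

Our negative results use nothing about axioms except this lemma and the
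possibility of conjoining them. They remain true for any richer language with
these two features.

\section{Axiomatizable spaces of Bernoulli utilities}

\subsection{A Lipschitz property relative to a utility space}
Let $X$ be compact, and let $\ca(X)$ be the space of finite signed Borel measures
on $X$. A {\it utility space} is a Banach space $(F,\|\cdot\|)$ of continuous
functions on $X$ that contains the constants and satisfies
$\|u\|_\infty\leq\|u\|$. We do not assume that $F$ is separable. Let $B$ be its
closed unit ball, and let $\overline{B}$ be the closure of $B$ in $\R^X$ under
pointwise convergence. For $\nu\in\ca(X)$ and $p,q\in\Delta(X)$, put
\begin{equation*}
\|\nu\|_*:=\sup_{u\in B}\left|\int_X u\dd\nu\right|\qquad\mbox{and}\qquad
d_F(p,q):=\|p-q\|_*.
\end{equation*}
Thus $d_F$ is the integral probability pseudometric generated by $B$
\cite{muller}. It is lower semicontinuous, and so it is Borel.

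\begin{lemma}\label{dual}
Suppose that $\overline{B}\subseteq C(X)$. Then the linear functionals $\Phi$ on
$\ca(X)$ with $|\Phi|\leq\|\cdot\|_*$ are exactly those given by integration
against a member of $\overline{B}$.
\end{lemma}

\begin{proof}
The set $\overline{B}$ is compact and convex. Restriction to a countable dense
subset of $X$ is continuous and injective on it, so it is metrizable. By the
dominated convergence theorem, $g\mapsto\int g\dd\nu$ is continuous on
$\overline{B}$ for each $\nu$. So the functionals given by $\overline{B}$ are
bounded by $\|\cdot\|_*$, and they form a convex set that is compact under
pointwise convergence on $\ca(X)$. If $\Phi$ lies outside this set, separation
yields a measure $\nu$ with $\Phi(\nu)>\|\nu\|_*$.
\end{proof}

\begin{defi}
A preorder $\succsim$ on $\Delta(X)$ is {\it $F$-Lipschitz at} $(p,q)$ if there is
a $K>0$ such that, for all $p',q'\in\Delta(X)$,
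\begin{equation}\label{lip}
q\oplus_\lambda q'\succsim p\oplus_\lambda p'\quad\mbox{fails whenever }
0\leq\lambda<\frac{K}{K+d_F(p',q')}.
\end{equation}
It is {\it $F$-Lipschitz} if this is so at each $(p,q)$ for which $q\succsim p$
fails.
\end{defi}

With the Wasserstein 1-metric in place of $d_F$, this is the condition introduced
in \cite{ow}. The two known representation theorems extend to utility spaces as
follows.

\begin{prop}\label{positive}
Let $F$ be a utility space and let $\succsim$ be a preorder on $\Delta(X)$.
\begin{itemize}
\item[(a)] Suppose that $F$ is closed in $C(X)$. Then $\succsim$ has a
multi-utility in $F$ if and only if it is continuous and affine, and $p\succsim q$
whenever $d_F(p,q)=0$.
\item[(b)] Suppose that $\overline{B}\subseteq F$. If $\succsim$ is affine, then
it is $F$-Lipschitz at $(p,q)$ if and only if some compatible $u\in F$ has
$\int u\dd p>\int u\dd q$. Consequently, $\succsim$ has a multi-utility in $F$ if
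and only if it is affine and $F$-Lipschitz.
\end{itemize}
\end{prop}

\begin{proof}
(a) Necessity is clear. For sufficiency, take a multi-utility in $C(X)$ by
Proposition \ref{dmo}. A measure that annihilates $F$ has total mass zero, so it
has the form $\alpha(p-q)$ with $d_F(p,q)=0$. It therefore annihilates every
compatible function. Since $F$ is closed, every compatible continuous function
lies in $F$.

(b) Put $t=\lambda/(1-\lambda)$. The difference of the two lotteries in
(\ref{lip}) is a positive multiple of $q-p+t(q'-p')$, and the bound on $\lambda$
says that $t\,d_F(p',q')<K$. So (\ref{lip}) says that $D_C(q-p)\geq K$, where
$D_C(\nu):=\inf_{\sigma\in C}\|\nu-\sigma\|_*$. If $u\in B$ is compatible, then
$D_C(q-p)\geq\int u\dd(p-q)$, which gives one direction. Conversely, $D_C$ is
sublinear, so the Hahn-Banach theorem yields a linear $\Phi\leq D_C$ with
$\Phi(q-p)=D_C(q-p)$. Then $\Phi\leq 0$ on $C$ and $|\Phi|\leq\|\cdot\|_*$. By
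Lemma \ref{dual}, $-\Phi$ is integration against some $u\in\overline{B}\subseteq F$,
and this is the required function.
\end{proof}

\subsection{Preorders that encode trees}
In this subsection $X$ is any Polish space and $S$ is any domain. Let
$\overline{\N}=\N\cup\{\infty\}$ be the one-point compactification of $\N$.

\begin{defi}
A {\it test system} for $S$ consists of a set $X_0\subseteq X$ and Borel functions
$e_0,e_1,e_2,\ldots$ and $f_{j,i}$ ($j,i\in\N$) on $X$ such that
\begin{itemize}
\item[(T1)] $e_0$ is not constant on $X_0$;
\item[(T2)] for every $p\in S$, the function $\sum_j\sup_i|f_{j,i}|$ and each
$e_l$ are integrable against $p$, and $\int e_l\dd p\to 0$;
\item[(T3)] for every $x\in X_0$, we have $\sum_l|e_l(x)|<\infty$, and
$f_{j,\infty}(x):=\lim_i f_{j,i}(x)$ exists for each $j$.
\end{itemize}
\end{defi}

Fix a test system. Let $Z$ be the compact metrizable space of all pairs
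$\zeta=(z,s)$ with $z\subseteq\N$ and $s\in\overline{\N}^\N$, where sets are
identified with their indicator functions. Define
\begin{equation}\label{vzeta}
v_\zeta:=\beta e_0+\sum_{l\in z}e_l+\sum_{j\in\N}f_{j,s_j}
\end{equation}
on $X_0$. For each $x\in X_0$ the two series converge uniformly in $\zeta$, so
$\zeta\mapsto v_\zeta(x)$ is continuous. By (T1) we can choose $x_0,x_1\in X_0$
and the constant $\beta>0$ so that
\begin{equation}\label{normal}
v_\zeta(x_1)-v_\zeta(x_0)\geq 1\quad\mbox{for every }\zeta\in Z.
\end{equation}

We call $\zeta=(z,s)$ {\it regular} if $z$ is finite and $s\in\N^\N$. In that
case (\ref{vzeta}) defines a function on all of $X$ that is integrable against
every member of $S$, and we call this function {\it regular} too. A function on
$X_0$ is {\it singular} if it is a positive affine transformation of
\begin{equation}\label{singular}
\beta e_0+\sum_{l\in\N}c_le_l+\sum_{j\in\N}\sum_{i\in\overline{\N}}a_{j,i}f_{j,i},
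\end{equation}
where $c_l\in[0,1]$, each $(a_{j,i})_i$ is a probability vector on
$\overline{\N}$, and either $\sum_lc_l=\infty$ or $a_{j,\infty}>0$ for some $j$.
In each of our applications the regular functions will have the desired
smoothness and the singular ones will not.

The idea of the next proof is that one branch of a tree supplies one regular point
of $Z$, and that by using the tree repeatedly we can make such points dense in a
compact set. The set $z$ records the repetitions, so infinitely many repetitions
cannot produce a regular point.

\begin{lemma}\label{coding}
There is a Borel family $(\succsim_T)$ of affine preorders on $S$, each with
$\delta_{x_1}\succ_T\delta_{x_0}$, that has the following properties.
\begin{itemize}
\item[(a)] If $T$ is ill-founded, then $\succsim_T$ has a multi-utility consisting
of regular functions.
\item[(b)] If $T$ is well-founded, then the restriction to $X_0$ of any function
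compatible with $\succsim_T$ is constant or singular.
\end{itemize}
\end{lemma}

\begin{proof}
List all finite strings as $\sigma_1,\sigma_2,\ldots$, with $\sigma_l$ of length
at most $l$. Given $T$, define a string $\tau_l$ of length $l$ as follows. If
$\sigma_l\in T$, pad $\sigma_l$ on the right with entries equal to $l$; otherwise
put $\tau_l=(l,\ldots,l)$. Then for $b\in\N^\N$,
\begin{equation}\label{branch}
b\mbox{ is a branch of }T\quad\mbox{iff}\quad
\mbox{for every }m\mbox{ there is an }l>m\mbox{ with }\tau_l|m=b|m.
\end{equation}
For the forward direction, let $\sigma_l$ be a long initial segment of $b$. For
the reverse direction, given $m$, we can find $l>\max\{m,b_1,\ldots,b_m\}$ with
$\tau_l|m=b|m$. None of these $m$ entries equals $l$, so $\sigma_l\in T$ and $b|m$
is an initial segment of $\sigma_l$.

For a finite set $z=\{l_1<\cdots<l_r\}$, let $\tau_z$ be the concatenation
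$\tau_{l_1}\cdots\tau_{l_r}$, and let $\zeta(z,l)$ be the regular point
$(z,\tau_z\tau_l111\cdots)$. Define
\begin{equation*}
p\succsim_Tq\qquad\mbox{iff}\qquad
\liminf_{l\to\infty}\int_Xv_{\zeta(z,l)}\dd(p-q)\geq 0\quad
\mbox{for every finite }z\subseteq\N.
\end{equation*}
This is an affine preorder, and $\delta_{x_1}\succ_T\delta_{x_0}$ by
(\ref{normal}). The family is Borel because each $\zeta(z,l)$ depends only on
whether finitely many given strings belong to $T$.

(a) Let $b$ be a branch of $T$, and put $u_z:=v_{(z,\tau_zb)}$ for finite $z$. We
show that these regular functions form a multi-utility. Fix $p,q\in S$, and let
\begin{equation*}
\eta_m:=2\sum_{j>m}\int_X\sup_i|f_{j,i}|\dd(p+q),
\end{equation*}
which tends to zero by (T2). If $s,s'\in\N^\N$ agree in their first $m$ entries,
then the integrals of $v_{(z,s)}$ and $v_{(z,s')}$ against $p-q$ differ by at most
$\eta_m$. By (\ref{branch}), then, $\int u_z\dd(p-q)$ is a cluster point of the
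sequence $\int v_{\zeta(z,l)}\dd(p-q)$. So each $u_z$ is compatible with
$\succsim_T$. On the other hand, for $l>\max z$ we have
$\tau_{z\cup\{l\}}=\tau_z\tau_l$, and hence
\begin{equation*}
\left|\int_X\left(u_{z\cup\{l\}}-v_{\zeta(z,l)}\right)\dd(p-q)\right|
\leq\left|\int_Xe_l\dd(p-q)\right|+\eta_l\to 0.
\end{equation*}
So if $\int u_z\dd(p-q)\geq 0$ for all finite $z$, then $p\succsim_Tq$.

(b) Let $L\subseteq Z$ be the closure of the set of all cluster points of all the
sequences $(\zeta(z,l))_l$. We claim that $L$ has no regular point. Suppose that
$(z,s)\in L$ is regular, let $k$ be the length of $\tau_z$, and take any $m\in\N$
with $z\subseteq[1,m]$. The set
\begin{equation*}
\{(z',s')\in Z:z'\cap[1,m]=z\mbox{ and }s'|(k+m)=s|(k+m)\}
\end{equation*}
is an open neighborhood of $(z,s)$, since the entries of $s$ are isolated points
of $\overline{\N}$. It therefore contains some $\zeta(z',l)$ with $l>m$. Put
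$l':=l$ if $z'=z$, and $l':=\min(z'\setminus z)$ otherwise. In both cases $l'>m$,
and the second coordinate of $\zeta(z',l)$ begins with $\tau_z\tau_{l'}$. So
$s=\tau_zb$ for a sequence $b\in\N^\N$ with $b|m=\tau_{l'}|m$. As $m$ is
arbitrarily large, (\ref{branch}) shows that $b$ is a branch of $T$. This
contradiction proves the claim.

Let $Q\subseteq\R^{X_0}$ consist of the functions
$\gamma+\int_Lv_\zeta\,\pi({\rm d}\zeta)$, where $\gamma\in\R$ and $\pi$ is a
finite positive Borel measure on $L$. This is a convex cone. It is closed under
pointwise convergence, because along a convergent net the masses $\pi(L)$ are
eventually bounded by (\ref{normal}), so that a subnet of the measures converges
weak*.

Now let $u$ be compatible with $\succsim_T$. If $u|_{X_0}\notin Q$, separation in
$\R^{X_0}$ gives a signed measure $\nu$, with finite support in $X_0$, such that
$\int g\dd\nu\geq 0>\int u\dd\nu$ for all $g\in Q$. Since $Q$ contains the
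constants, $\nu=\alpha(p-q)$ with $\alpha>0$ and $p,q\in S$. The map
$\zeta\mapsto\int v_\zeta\dd\nu$ is continuous on $Z$ and nonnegative on $L$, so
$p\succsim_Tq$. This contradicts compatibility.

Thus $u|_{X_0}\in Q$. If the corresponding $\pi$ is zero, $u$ is constant on
$X_0$. Otherwise, normalize $\pi$ to be a probability measure. Then $u|_{X_0}$ is
a positive affine transformation of (\ref{singular}), with
$c_l=\pi\{(z,s):l\in z\}$ and $a_{j,i}=\pi\{(z,s):s_j=i\}$. If $\sum_lc_l$ were
finite and every $a_{j,\infty}$ were zero, then by the Borel-Cantelli lemma
$\pi$-almost every point of $L$ would be regular. So $u|_{X_0}$ is singular.
\end{proof}

Combining Lemmas \ref{coanalytic} and \ref{coding} gives the source of all our
negative results.

\begin{prop}\label{transfer}
Fix a test system for $S$. Suppose that an axiom holds for every preorder on $S$
that has a multi-utility consisting of regular functions. Then it also holds for
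some nontrivial affine preorder on $S$ all of whose compatible functions are
constant or singular on $X_0$.
\end{prop}

\subsection{The classification theorem}
We return to a compact $X$. To apply Proposition \ref{transfer} we need a test
system whose regular functions lie in $F$ and whose singular functions do not. The
functions $f_{j,i}$ will come from a sequence in $B$ that converges to a function
outside $F$, and the $e_l$ will be uniformly small. The point requiring care is
that these two ways of leaving $F$ must not cancel each other.

\begin{lemma}\label{banach}
Let $F$ be a utility space that is not closed in $C(X)$ and does not contain
$\overline{B}$. Then there are a countable dense set $X_0\subseteq X$, a function
$f\in\overline{B}$, and functions $e_1,e_2,\ldots\in F$ with
$\|e_l\|_\infty\leq 2^{-l}$ that have the following property. If $c_l\in[0,1]$,
$\theta\geq 0$, and $\sum_lc_le_l+\theta f$ agrees on $X_0$ with a member of $F$,
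then $\theta=0$ and $\sum_lc_l<\infty$.
\end{lemma}

\begin{proof}
If $\overline{B}$ contains a discontinuous function, let $f$ be one, and choose
$X_0$ to contain a point of discontinuity and a sequence witnessing it. If
$\overline{B}\subseteq C(X)$, take any $f\in\overline{B}\setminus F$ and any
countable dense $X_0$. We will choose the $e_l$ recursively, also selecting
finitely many measures at each stage, and we will always arrange that
\begin{equation}\label{small}
\|e_l\|_\infty\leq 2^{-l}\quad\mbox{and}\quad
\left|\int_Xe_l\dd\nu\right|\leq 2^{-l}
\mbox{ for each $\nu$ selected before stage $l$}.
\end{equation}
This requires only that the sup norm of $e_l$ be small enough.

In verifying the conclusion, we write $g:=\sum_lc_le_l$ and suppose that
$g+\theta f$ agrees on $X_0$ with $u\in F$. As $g$ and $u$ are continuous,
$\theta=0$ if $f$ is discontinuous. So in all cases $g+\theta f=u$ on $X$, and,
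using Lemma \ref{dual} when $\theta>0$,
\begin{equation}\label{gbound}
\int_Xg\dd\nu\leq\|u\|+\theta\quad\mbox{whenever }\|\nu\|_*\leq 1.
\end{equation}
Each measure $\nu$ defines an element of $F^*$ of norm $\|\nu\|_*$. Let
$\mathcal{M}$ be the norm closure in $F^*$ of the set of these elements.

\smallskip
{\it Case 1: $\mathcal{M}\neq F^*$.} The subspace $\mathcal{M}$ separates the
points of $F$, so it is weak* dense, and therefore not weak* closed. By the
Krein-\v{S}mulian theorem its unit ball is not weak* closed. Hence there is a
$\chi\in F^*\setminus\mathcal{M}$ in the weak* closure of
$\{\nu:\|\nu\|_*\leq 1\}$. Let $2a>0$ be the distance from $\chi$ to
$\mathcal{M}$.

We claim that the convex set $B_a:=\{e\in B:\chi(e)\geq a\}$ contains functions of
arbitrarily small sup norm. If not, separation in $C(X)$ gives a measure $\nu$
with $\int e\dd\nu\geq 1$ for all $e\in B_a$. But there is a $\xi\in F^{**}$ of
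norm one that vanishes on $\mathcal{M}$ and has $\xi(\chi)=2a$. By Goldstine's
theorem, some $e\in B$ has $\chi(e)>a$ and $\int e\dd\nu<1$, a contradiction.

At stage $l$, choose $e_l\in B_a$ satisfying (\ref{small}). Then select $\nu_l$
with $\|\nu_l\|_*\leq 1$ and $\int e_m\dd\nu_l\geq a/2$ for all $m\leq l$. By
(\ref{small}) and (\ref{gbound}),
\begin{equation*}
\frac{a}{2}\sum_{m\leq l}c_m-1\leq\int_Xg\dd\nu_l\leq\|u\|+\theta
\end{equation*}
for all $l$. So $\sum_lc_l<\infty$, and the series defining $g$ converges in $F$.
Then $\theta f=u-g\in F$, which forces $\theta=0$.

\smallskip
{\it Case 2: $\mathcal{M}=F^*$.} Suppose first that $f$ is continuous, so that
$\overline{B}\subseteq C(X)$. We claim that there are an $a>0$ and measures
$\mu_n$ with
\begin{equation}\label{mun}
\int_Xf\dd\mu_n>a\mbox{ for all }n,\qquad
\int_Xv\dd\mu_n\to 0\mbox{ for every }v\in F.
\end{equation}
By Lemma \ref{dual}, an element of $F^{**}$ acts on measures as integration
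against a continuous function. If it vanishes on $\delta_x$ for all $x\in X_0$,
then it vanishes on all measures, and hence on $F^*$. So $F^*$ is separable, and
therefore $F$ has a dense sequence $(v_m)$. Again by Lemma \ref{dual}, integration
of $f$ extends to an element $\xi$ of $F^{**}$. Since $f\notin F$, the distance
$2a$ from $\xi$ to $F$ is positive. Take $\Theta\in F^{***}$ of norm one that
vanishes on $F$ and has $\Theta(\xi)=2a$. By Goldstine's theorem and the density
of the measures in $F^*$, there are $\mu_n$ with $\|\mu_n\|_*\leq 1$,
$\int f\dd\mu_n>a$, and $|\int v_m\dd\mu_n|<1/n$ for $m\leq n$. This proves
(\ref{mun}). If $f$ is discontinuous, simply put $\mu_n=0$.

Since $F$ is not closed in $C(X)$, the ratio $\|e\|/\|e\|_\infty$ is unbounded on
$F$. So at stage $l$ we can choose $e_l\in F$ satisfying (\ref{small}) and
\begin{equation*}
\|e_l\|>2^lR_l,\qquad\mbox{where }R_l:=1+\sum_{1\leq m<l}\|e_m\|.
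\end{equation*}
As $\mathcal{M}=F^*$, we can select $\nu_l$ with $\|\nu_l\|_*\leq 1$ and
$\int e_l\dd\nu_l\geq 2^lR_l$. We also select $\mu_{n_l}$, where $n_l\geq l$ is so
large that $\sum_{m\leq l}|\int e_m\dd\mu_{n_l}|\leq 2^{-l}$.

Then $|\int g\dd\mu_{n_l}|\leq 2^{1-l}$ and $\int u\dd\mu_{n_l}\to 0$. When $f$ is
continuous, (\ref{mun}) now gives $\theta=0$, and when $f$ is discontinuous we
already know this. Finally, (\ref{small}) and (\ref{gbound}) give
\begin{equation*}
\|u\|\geq\int_Xg\dd\nu_l\geq c_l2^lR_l-R_l,
\end{equation*}
so $c_l\leq 2^{-l}(1+\|u\|)$ and $\sum_lc_l<\infty$.
\end{proof}

We can now prove the main result of the paper.

\begin{theo}\label{main}
Let $F$ be a utility space on a compact metric space $X$. The class of preorders
on $\Delta(X)$ that have a multi-utility in $F$ is axiomatizable if and only if
$F$ is closed in $C(X)$ or $F$ contains the pointwise closure of its unit ball.

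If neither condition holds, then every axiom that is satisfied throughout this
class is also satisfied by a nontrivial continuous affine preorder whose only
compatible functions in $F$ are the constants.
\end{theo}

\begin{proof}
The conditions in Proposition \ref{positive} are axioms, which proves sufficiency.
A nontrivial preorder has no multi-utility consisting of constants, so it remains
only to prove the last assertion.

Take $X_0$, $f$, and $e_1,e_2,\ldots$ from Lemma \ref{banach}. Since $X_0$ is
countable, there are $f_i\in B$ that converge to $f$ pointwise on $X_0$. Put
$f_{j,i}:=2^{-j}f_i$, and let $e_0$ be any nonconstant member of $F$. This is a
test system for $\Delta(X)$, and its regular functions belong to $F$ because $F$
is complete. The function (\ref{singular}) is the sum of a member of $F$ and
\begin{equation*}
\sum_lc_le_l+\theta f,\qquad\mbox{where }\theta=\sum_j2^{-j}a_{j,\infty}.
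\end{equation*}
By Lemma \ref{banach}, then, no singular function is the restriction of a member
of $F$. Now apply Proposition \ref{transfer} to the conjunction of the given axiom
with continuity. For the resulting preorder, a compatible member of $F$ must be
constant on $X_0$, and hence on $X$.
\end{proof}

\subsection{Examples}
Let $X=[0,1]$. The H\"older spaces $C^{k,\alpha}$ ($k\geq 0$, $0<\alpha\leq 1$)
contain the pointwise closures of their unit balls, by the Arzel\`a-Ascoli
theorem. So does every reflexive utility space. Utilities of these kinds are
characterized by affinity and the $F$-Lipschitz axiom.

By contrast, consider $C^k$ for $1\leq k<\infty$, the absolutely continuous
functions, and the continuous functions of bounded variation. Each is a proper
dense subspace of $C[0,1]$. Each also has a bounded sequence whose pointwise limit
lies outside it: mollify a function whose $k$th derivative has a jump in the first
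case, and a step function in the other two. By Theorem \ref{main}, none of these
three kinds of utility is axiomatizable.\footnote{The obstacle is incompleteness.
A continuous affine total preorder has an essentially unique utility, whose
normalized values at the rational points can be read off from countably many
comparisons of lotteries. So among total preorders, membership of the utility in
any Borel linear subspace of $C[0,1]$ that contains the constants is
axiomatizable.}

Since Proposition \ref{positive}(b) works one pair at a time, it also handles
unions of utility spaces. The real analytic functions on $[0,1]$ are the union,
over $R\in\N$, of the spaces $F_R$ with norms
$\sup_m\|u^{(m)}\|_\infty/(R^mm!)$, and the unit balls of these spaces are
pointwise closed. So a preorder has an analytic multi-utility if and only if it is
affine and, whenever $q\succsim p$ fails, it is $F_R$-Lipschitz at $(p,q)$ for
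some $R$. This is an axiom. Likewise, $C^1$ is the union of the spaces of
functions whose derivatives obey a multiple of a given modulus of continuity, and
this gives a characterization of $C^1$ multi-utility of the same form. But now one
must ask for the existence of a modulus, and there are uncountably many of them.
Theorem \ref{main} shows that no reformulation can remove this quantifier.

\section{Differentiable Bernoulli utilities}

\subsection{Risk aversion and local neutrality}
Let $I\subseteq\R$ be an open interval, possibly unbounded, and let $n\in\N$. For
$x\in I$ and $h>0$ with $x\pm nh/2\in I$, consider the prize $x+(j-n/2)h$, where
$j$ is the number of heads in $n$ tosses of a fair coin. Let $r^+_{x,h}$ be its
distribution given that $j$ is odd, and $r^-_{x,h}$ its distribution given that
$j$ is even. Thus
\begin{equation*}
G_h(u,x):=\int u\dd(r^+_{x,h}-r^-_{x,h})
=2^{1-n}\sum_{j=0}^n(-1)^{j+1}\binom{n}{j}u\left(x+(j-\tfrac{n}{2})h\right).
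\end{equation*}
A preorder on $\Delta_c(I)$ is {\it risk averse of degree $n$} if
$r^+_{x,h}\succsim r^-_{x,h}$ for all such $x$ and $h$ (compare \cite{ekern,es}).
Degree 1 means that more money is preferred to less. Degree 2 is ordinary risk
aversion, for then $r^+_{x,h}=\delta_x$ and $r^-_{x,h}$ pays $x\pm h$ with even
odds. Degree 3 is prudence. We call a continuous function $u$ {\it $n$-concave} if
$G_h(u,x)\geq 0$ for all such $x$ and $h$. For smooth $u$ this means that
$(-1)^{n+1}u^{(n)}\geq 0$.

\begin{defi}\label{neutral}
Let $n\geq 2$. A preorder $\succsim$ on $\Delta_c(I)$ is {\it locally neutral of
degree $n$} if the following holds for all $x\in I$ and $p,q\in\Delta_c(I)$. If
\begin{equation}\label{ln}
r^+_{x,h}\oplus_\lambda q\succsim r^-_{x,h}\oplus_\lambda p,
\qquad\mbox{where }\lambda=h^{n-1},
\end{equation}
for all sufficiently small rational $h>0$, then $q\succsim p$.
\end{defi}

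This is an axiom in the sense of Definition \ref{axiomdef}. For $n=2$, the
comparison (\ref{ln}) reads
\begin{equation*}
(1-h)\delta_x+hq\succsim(1-h)\frac{\delta_{x-h}+\delta_{x+h}}{2}+hp.
\end{equation*}
If $q\succsim p$ fails, there is some respect in which $p$ is better, and the
right side has an advantage of order $h$ in that respect. Its drawback is a fair
bet with stake $h$. The axiom says that as the stake shrinks, the bet cannot keep
offsetting this advantage. A loss averse agent whose utility has a kink at $x$
violates it.

We record the standard facts that we need about $n$-concave functions.

\begin{lemma}\label{spline}
Let $n\geq 2$ and let $u$ be $n$-concave. Then the distribution
$\rho_u:=(-1)^{n+1}u^{(n)}$ is a positive Radon measure on $I$. The function $u$
is $C^{n-2}$, and it is $C^{n-1}$ if and only if $\rho_u$ has no atoms. Moreover,
for a constant $\kappa>0$ depending only on $n$,
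\begin{equation}\label{atom}
\kappa\rho_u\{x\}=\inf_hh^{1-n}G_h(u,x)=\lim_{h\to 0}h^{1-n}G_h(u,x).
\end{equation}
\end{lemma}

\begin{proof}
Let $M_n$ be the $n$-fold convolution of the indicator function of
$[-\frac12,\frac12]$. It is continuous and nonnegative, it is supported in
$[-\frac n2,\frac n2]$, and $M_n(0)>0$. For smooth $u$, writing the $n$th
difference as an integral of $u^{(n)}$ over a cube gives
\begin{equation*}
h^{1-n}G_h(u,x)=2^{1-n}\int_IM_n\left(\frac{t-x}{h}\right)\rho_u({\rm d}t).
\end{equation*}
The mollifications of an $n$-concave function are $n$-concave on slightly smaller
intervals. So $\rho_u$ is a positive distribution, hence a Radon measure, and the
formula passes to the limit. It implies (\ref{atom}) with $\kappa=2^{1-n}M_n(0)$.
The remaining assertions hold because, up to sign, $u^{(n-1)}$ is a distribution
function of $\rho_u$.
\end{proof}

\subsection{The differentiable expected multi-utility theorem}
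Given a continuous affine preorder on $\Delta_c(X)$, where $X$ is an open convex
subset of a Euclidean space, let $D$ be the set of all compatible continuous
functions. This is a closed convex cone in the Fr\'echet space $C(X)$, so the
Baire category theorem holds in $D$. By Proposition \ref{dmo}, $D$ is a
multi-utility, and so is every dense subset of $D$. Our strategy is to show that
the generic member of $D$ is smooth.

\begin{lemma}\label{dense}
Let $J:D\to[0,\infty)$ be sublinear and vanish on the constants. If
$\{u\in D:J(u)<\epsilon\}$ is not dense in $D$ for some $\epsilon>0$, then there
are $p,q\in\Delta_c(X)$ such that $q\succsim p$ fails and
$\int u\dd(p-q)\leq J(u)$ for every $u\in D$.
\end{lemma}

\begin{proof}
The set $V=\{u\in D:J(u)<\epsilon\}$ is convex and contains the constants.
Separate its closure from some $u_0\in D$ by a compactly supported measure, which
must have total mass zero. This gives $p,q'\in\Delta_c(X)$ with
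\begin{equation*}
0\leq\gamma:=\sup_{u\in V}\int_Xu\dd(p-q')<\int_Xu_0\dd(p-q').
\end{equation*}
By homogeneity, $\int u\dd(p-q')\leq(\gamma/\epsilon)J(u)$ for all $u\in D$. Take
$q:=p\oplus_tq'$, where $0<t<1$ and $t\gamma\leq\epsilon$. Then $p-q=t(p-q')$, so
the required inequality holds, and $u_0$ shows that $q\succsim p$ fails.
\end{proof}

\begin{theo}\label{smooth}
Let $I$ be an open interval and let $n\geq 2$. A preorder $\succsim$ on
$\Delta_c(I)$ has a multi-utility consisting of $n$-concave $C^{n-1}$ functions if
and only if it is continuous, affine, risk averse of degree $n$, and locally
neutral of degree $n$.
\end{theo}

\begin{proof}
For necessity, only local neutrality needs an argument. If $u$ belongs to the
multi-utility, then (\ref{ln}) gives
\begin{equation*}
(1-\lambda)h^{1-n}G_h(u,x)+\int u\dd(q-p)\geq 0.
\end{equation*}
The first term tends to zero by Lemma \ref{spline}. Hence $q\succsim p$.

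For sufficiency, note that every member of $D$ is $n$-concave. By (\ref{atom}),
the map $(u,x)\mapsto\rho_u\{x\}$ is locally an infimum of continuous functions,
so it is upper semicontinuous on $D\times I$. It is also additive and positively
homogeneous in $u$.

First fix $x\in I$ and $\epsilon>0$. We claim that the open set
$\{u\in D:\rho_u\{x\}<\epsilon\}$ is dense in $D$. If not, apply Lemma \ref{dense}
with $J(u)=\frac12\kappa\rho_u\{x\}$ to get $p$ and $q$. Whenever $h$ is
admissible and $\lambda=h^{n-1}\leq\frac12$, every $u\in D$ satisfies
\begin{equation*}
(1-\lambda)G_h(u,x)-\lambda\int u\dd(p-q)
\geq(1-\lambda)\lambda\kappa\rho_u\{x\}-\tfrac12\lambda\kappa\rho_u\{x\}\geq 0.
\end{equation*}
Since $D$ is a multi-utility, (\ref{ln}) holds for all these $h$. But $q\succsim p$
fails, which contradicts local neutrality. This proves the claim. By the Baire
category theorem, it follows that
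\begin{equation}\label{countable}
\{u\in D:\rho_u(A)=0\}\mbox{ is dense in $D$ for every countable }A\subseteq I.
\end{equation}

So far the location of the atoms may still depend on $u$. We remove them all at
once by averaging. Fix a compact $K\subseteq I$ and $\epsilon>0$, and let
\begin{equation*}
W:=\{u\in D:\rho_u\{x\}<\epsilon\mbox{ for every }x\in K\}.
\end{equation*}
This set is open, by upper semicontinuity and compactness. To see that it is
dense, let $O$ be a nonempty convex relatively open subset of $D$. Fix one $h$
that is admissible at every point of $K$. After shrinking $O$, we may assume that
$G_h$ is bounded on $O\times K$, so by (\ref{atom}) there is an $R$ with
$\rho_u\{x\}\leq R$ on $O\times K$. Each $\rho_u$ has only countably many atoms.
Using (\ref{countable}) repeatedly, we can therefore choose $u_1,\ldots,u_N\in O$
so that no two of the measures $\rho_{u_i}$ share an atom. The average
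$u=\frac1N\sum u_i$ lies in $O$, and $\rho_u\{x\}\leq R/N$ for all $x\in K$. For
large $N$ it lies in $W$.

Now let $K$ exhaust $I$, let $\epsilon$ tend to zero, and apply the Baire category
theorem once more. The functions $u$ for which $\rho_u$ has no atoms are dense in
$D$. They form a multi-utility, and they are $C^{n-1}$ by Lemma \ref{spline}.
\end{proof}

No growth condition is imposed here, so the theorem covers, for instance, families
of exponential utilities on $\R$ and of power and logarithmic utilities on
$(0,\infty)$.

\subsection{Several commodities}
Let $X\subseteq\R^m$ be open and convex. For $r\in\Delta_c(X)$ and $v\in\R^m$,
write $r\pm v$ for the even mixture of the translates of $r$ by $v$ and by $-v$.
A preorder on $\Delta_c(X)$ is {\it risk averse} if
$\delta_x\succsim\delta_x\pm v$ whenever $x+v$ and $x-v$ lie in $X$. In several
dimensions a concave function can have uncountably many kinks, so we allow the
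initial position in Definition \ref{neutral} to be random. Call $\succsim$
{\it locally neutral under background risk} if, for all $p,q,r\in\Delta_c(X)$ and
$v\in\R^m$, we have $q\succsim p$ provided that
\begin{equation}\label{lnb}
r\oplus_hq\succsim(r\pm hv)\oplus_hp
\end{equation}
for all sufficiently small rational $h>0$.

\begin{theo}
A preorder on $\Delta_c(X)$ has a multi-utility consisting of concave $C^1$
functions if and only if it is continuous, affine, risk averse, and locally
neutral under background risk.
\end{theo}

\begin{proof}
Necessity follows as before, since $\int u\dd(r-(r\pm hv))=o(h)$ when $u$ is
$C^1$. For sufficiency, the members of $D$ are continuous and midpoint concave,
hence concave. Fix $v$. For $u\in D$ the quotient
\begin{equation*}
\frac1h\left(u(x)-\frac{u(x+hv)+u(x-hv)}{2}\right)
\end{equation*}
decreases, as $h\downarrow 0$, to a limit $k(u,x)\geq 0$. This limit is upper
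semicontinuous in $(u,x)$, and additive and positively homogeneous in $u$. It is
zero exactly when $u$ has a two-sided derivative at $x$ in the direction $v$.

For compact $K\subseteq X$, put $J(u):=\frac12\max_{x\in K}k(u,x)$. The set
$\{u\in D:J(u)<\epsilon\}$ is open. Suppose that it is not dense, and take $p$ and
$q$ from Lemma \ref{dense}. The function
\begin{equation*}
H(r,u):=\frac12\int_Kk(u,x)\,r({\rm d}x)-\int_Xu\dd(p-q)
\end{equation*}
on $\Delta(K)\times D$ is affine in each variable and upper semicontinuous in $r$,
and $\max_rH(r,u)\geq 0$ for every $u$. Since $\Delta(K)$ is compact, Fan's minimax
theorem \cite{fan} gives a single $r\in\Delta(K)$ with $H(r,u)\geq 0$ for all
$u\in D$. For small $h\leq\frac12$ and all $u\in D$, we then have
\begin{equation*}
(1-h)\int_Xu\dd(r-(r\pm hv))\geq\frac h2\int_Kk(u,x)\,r({\rm d}x)
\geq h\int_Xu\dd(p-q).
\end{equation*}
So (\ref{lnb}) holds for all small $h$ although $q\succsim p$ fails, a
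contradiction.

Let $v$ run through the coordinate vectors, let $K$ exhaust $X$, and let
$\epsilon$ tend to zero. By the Baire category theorem, the functions whose
partial derivatives exist everywhere are dense in $D$. A concave function with
this property is $C^1$ \cite[Theorem 25.2 and Corollary 25.5.1]{rockafellar}.
\end{proof}

\subsection{An impossibility theorem}
We next show that Theorem \ref{smooth} cannot be improved by even one derivative.
The result holds for compact intervals as well, so it also settles the case of
$C^\infty[0,1]$, which is not a Banach space.

\begin{theo}\label{sharp}
Let $I$ be a nondegenerate interval, open or compact, let $n\in\N$, and let
$n\leq k\leq\infty$. Suppose that an axiom holds for every preorder on
$\Delta_c(I)$ that is risk averse of degrees $1,\ldots,n$ and has a $C^k$
multi-utility. Then it also holds for a nontrivial continuous affine preorder,
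risk averse of degrees $1,\ldots,n$, for which every $k$ times differentiable
compatible function is constant.
\end{theo}

\begin{proof}
After an affine change of variable we may assume that $[-1,3]\subseteq I$. Put
$m:=k$ if $k$ is finite, and $m:=n$ otherwise. For an integrable $g\geq 0$ that
vanishes outside $[-1,2]$, define
\begin{equation*}
Pg(x):=-\int_x^\infty\frac{(t-x)^{m-1}}{(m-1)!}\,g(t)\dd t.
\end{equation*}
Then $Pg$ is $C^{m-1}$, and $(-1)^m(Pg)^{(m-1)}(x)=\int_x^\infty g$. If $g$ is
continuous, then $Pg$ is $C^m$ and $(-1)^{j+1}(Pg)^{(j)}\geq 0$ for
$1\leq j\leq m$.

For $l\geq 0$, let $g_l$ be a smooth function with values in $[0,1]$ that equals 1
near the origin and is supported in $[-2^{-l-1},2^{-l-1}]$. Next choose disjoint
open intervals $I_1,I_2,\ldots$ in $(1,2)$. Put $\ell_j:=0$ if $k$ is finite, and
$\ell_j:=j$ otherwise. Let $g_{j,\infty}$ be a small positive multiple of the
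convolution power $M_{\ell_j+1}$ from the proof of Lemma \ref{spline}, rescaled
and translated to have compact support in $I_j$. We take the multiple so small
that the weak derivatives of $g_{j,\infty}$ of orders $0,\ldots,\ell_j$ are
bounded by $2^{-j}$. The last of these derivatives has jumps. Let $g_{j,i}$,
$i\in\N$, be mollifications of $g_{j,\infty}$ that are supported in $I_j$ and
converge to it in $L^1$. They are smooth and nonnegative and obey the same bounds.

With $X_0:=I$, the functions $e_l:=Pg_l$ and $f_{j,i}:=Pg_{j,i}$ form a test
system for $\Delta_c(I)$, and $f_{j,\infty}=Pg_{j,\infty}$. A regular function is
$Pg$ for a nonnegative $g$ that is continuous if $k$ is finite, and smooth if
$k=\infty$. So it is $C^k$, and it is $j$-concave for $j=1,\ldots,n$.

A singular function is a positive affine transformation of $Pg$, where
\begin{equation*}
g=\beta g_0+\sum_lc_lg_l+\sum_j\sum_{i\in\overline{\N}}a_{j,i}g_{j,i}.
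\end{equation*}
If $\sum_lc_l=\infty$, then $g(t)\to\infty$ as $t\to 0$, so $(Pg)^{(m-1)}$ is not
differentiable at $0$. If $a_{j,\infty}>0$, then on $I_j$ the function $g$ is the
sum of $a_{j,\infty}g_{j,\infty}$ and a $C^{\ell_j}$ function, so the derivative
of $Pg$ of order $m+\ell_j$ has a jump. In neither case is $Pg$ differentiable $k$
times. Now apply Proposition \ref{transfer} to the conjunction of the given axiom
with continuity and with risk aversion of degrees $1,\ldots,n$.
\end{proof}

\begin{coro}
Let $I$ be an open interval, $n\in\N$, and $0\leq k\leq\infty$. The class of
preorders on $\Delta_c(I)$ that are risk averse of degrees $1,\ldots,n$ and have a
$C^k$ multi-utility is axiomatizable if and only if $k<n$.
\end{coro}

\begin{proof}
If $k=0$ or $k\leq n-2$, continuity, affinity, and the stated risk aversion
suffice, by Proposition \ref{dmo} and Lemma \ref{spline}. If $k=n-1\geq 1$, add
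local neutrality and use Theorem \ref{smooth}. If $k\geq n$, use Theorem
\ref{sharp}.
\end{proof}

\section{Application: Lotteries with noncompact support}

\subsection{Continuous utilities on a Polish space}
The counterexample of \cite{evren} leaves open the possibility that the expected
multi-utility theorem extends to $\Delta(\R)$ under a more demanding continuity
axiom. It does not. Note that a function that is integrable against every lottery
on $X$ must be bounded.

\begin{theo}
Let $X$ be a Polish space. The class of preorders on $\Delta(X)$ that have a
continuous multi-utility is axiomatizable if and only if $X$ is compact or
discrete. In all other cases, every axiom that is satisfied throughout this class
is also satisfied by a nontrivial continuous affine preorder whose only continuous
compatible functions are the constants.
\end{theo}

\begin{proof}
Continuity and affinity are always necessary. They are sufficient for compact $X$
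by Proposition \ref{dmo}. If $X$ is discrete, then it is countable, and for a
continuous affine preorder the cone $C$ is norm closed in $\ell^1(X)$. Indeed, if
$\nu_i\in C$ and $\nu_i\to\nu\neq 0$ in norm, then the normalized positive and
negative parts of $\nu_i$ converge to those of $\nu$, so $\nu\in C$. Separation by
members of $\ell^\infty(X)$ now gives a multi-utility (compare \cite{evren}).

Otherwise, choose a nonisolated point $x_*$ and a sequence $(y_k)$ with no
convergent subsequence. Put $Y_l:=\{y_k:k\geq l\}$, $X_0:=X$, and, for
$l,j,i\in\N$,
\begin{gather*}
e_0(x):=\min\{1,d(x,x_*)\},\qquad e_l(x):=\max\{0,1-l\,d(x,Y_l)\},\\
f_{j,i}(x):=2^{-j}\min\{1,i\,d(x,x_*)\}.
\end{gather*}
The sets $Y_l$ are closed and decrease to the empty set, so each point has a
neighborhood on which all but finitely many $e_l$ vanish. Hence we have a test
system for $\Delta(X)$, whose regular functions are bounded and continuous. The
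function (\ref{singular}) is the sum of a continuous function and
$\sum_j2^{-j}a_{j,\infty}$ times the indicator function of $X\setminus\{x_*\}$. So
it is discontinuous if some $a_{j,\infty}$ is positive. Its value at $y_k$ is at
least $c_1+\cdots+c_k$, so it is unbounded if $\sum_lc_l=\infty$. Thus no singular
function is both bounded and continuous, and we conclude by applying Proposition
\ref{transfer} to the conjunction of the given axiom with continuity.
\end{proof}

\subsection{Differentiable utilities for lotteries with finite mean}
Finally, we consider the question of Ok and Weaver on their own domain. The answer
shows that the restriction to compactly supported lotteries in Theorem
\ref{smooth} is essential.

\begin{theo}
Suppose that an axiom holds for every preorder on $\Delta_1(\R)$ that has a
multi-utility consisting of increasing concave Lipschitz $C^1$ functions. Then it
also holds for a nontrivial affine preorder that is Lipschitz in the sense of
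\cite{ow}, is risk averse of degrees 1 and 2, and has no nonconstant
differentiable compatible function.
\end{theo}

\begin{proof}
Put $X_0:=\R$ and, for $l,j,i\in\N$,
\begin{equation*}
e_0(x):=x,\qquad e_l(x):=-\log(1+\exp(-x-l)),\qquad
f_{j,i}(x):=2^{-j}\left(x-\sqrt{x^2+i^{-2}}\right).
\end{equation*}
For $l\geq 1$ we have $|e_l(x)|\leq\min\{\exp(-x-l),1+|x|\}$. Also
$\sum_j\sup_i|f_{j,i}(x)|\leq 1+2|x|$. So this is a test system for
$\Delta_1(\R)$, and its regular functions are increasing, concave, Lipschitz, and
$C^1$.

Let $u$ be the function (\ref{singular}). All of its terms are concave, and
$f_{j,\infty}(x)=2^{-j}(x-|x|)$, so $u$ has a kink at $0$ if some $a_{j,\infty}$
is positive. For $x\leq 0$ all of its terms are nonpositive, and $e_l(x)\leq x+l$.
So if $\sum_lc_l=\infty$, then $u(x)/|x|\to-\infty$ as $x\to-\infty$, and there is
a lottery with finite mean against which $u$ is not integrable. Hence no singular
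function is both differentiable and compatible with a preorder on $\Delta_1(\R)$.

By \cite{ow}, a preorder with a Lipschitz multi-utility satisfies the Lipschitz
condition of that paper. We may therefore apply Proposition \ref{transfer} to the
conjunction of the given axiom with this condition and with risk aversion of
degrees 1 and 2.
\end{proof}

\begin{thebibliography}{99}

\bibitem{arrow} K. J. Arrow, {\it Essays in the Theory of Risk-Bearing}, Markham,
Chicago, 1971.

\bibitem{ces} C. P. Chambers, F. Echenique, and E. Shmaya, The axiomatic structure
of empirical content, {\it Amer. Econ. Rev.} {\bf 104} (2014), 2303--2319.

\bibitem{dmo} J. Dubra, F. Maccheroni, and E. A. Ok, Expected utility theory
without the completeness axiom, {\it J. Econom. Theory} {\bf 115} (2004),
118--133.

\bibitem{es} L. Eeckhoudt and H. Schlesinger, Putting risk in its proper place,
{\it Amer. Econ. Rev.} {\bf 96} (2006), 280--289.

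\bibitem{ekern} S. Ekern, Increasing $N$th degree risk, {\it Econom. Lett.}
{\bf 6} (1980), 329--333.

\bibitem{evren} \"O. Evren, On the existence of expected multi-utility
representations, {\it Econom. Theory} {\bf 35} (2008), 575--592.

\bibitem{fan} K. Fan, Minimax theorems, {\it Proc. Nat. Acad. Sci. U.S.A.}
{\bf 39} (1953), 42--47.

\bibitem{kechris} A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer,
New York, 1995.

\bibitem{kl} A. S. Kechris and A. Louveau, {\it Descriptive Set Theory and the
Structure of Sets of Uniqueness}, Cambridge University Press, 1987.

\bibitem{leonetti} P. Leonetti, Expected multi-utility representations of
preferences over lotteries, arXiv:2210.04739.

\bibitem{mmt} D. McCarthy, K. Mikkola, and T. Thomas, Expected utility theory on
mixture spaces without the completeness axiom, arXiv:2102.06898.

\bibitem{muller} A. M\"uller, Integral probability metrics and their generating
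classes of functions, {\it Adv. in Appl. Probab.} {\bf 29} (1997), 429--443.

\bibitem{nakamura} Y. Nakamura, Differentiability of von Neumann-Morgenstern
utility functions, {\it J. Math. Econom.} {\bf 60} (2015), 74--80.

\bibitem{nielsen} L. T. Nielsen, Differentiable von Neumann-Morgenstern utility,
{\it Econom. Theory} {\bf 14} (1999), 285--296.

\bibitem{ow} E. A. Ok and N. Weaver, Lipschitz Bernoulli utility functions,
{\it Math. Oper. Res.} {\bf 48} (2023), 728--747; arXiv:2104.11205.

\bibitem{ostrovskii} M. I. Ostrovskii, Weak* closures and derived sets for convex
sets in dual Banach spaces, arXiv:2112.04670.

\bibitem{rockafellar} R. T. Rockafellar, {\it Convex Analysis}, Princeton
University Press, 1970.

\bibitem{schaefer} H. H. Schaefer, {\it Topological Vector Spaces}, Springer, New
York, 1971.

\bibitem{ss} U. Segal and A. Spivak, First order versus second order risk
aversion, {\it J. Econom. Theory} {\bf 51} (1990), 111--125.

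\bibitem{silber} Z. Silber, Weak* derived sets of convex sets in duals of
non-reflexive spaces, arXiv:2101.10684.

\end{thebibliography}

\end{document}
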